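# Weak uniqueness and penalization methods for reflecting SDEs driven by stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a reflecting SDE driven by a nondegenerate symmetric $\alpha$-stable process, $0<\alpha<2$, has a unique weak solution in every convex domain, provided that its coefficient is continuous, invertible and of linear growth. Its approximations by penalization therefore converge without any uniqueness hypothesis. If the Lévy measure has a density, existence and uniqueness also hold in a class of nonconvex domains that contains all bounded $C^1$ domains. The proofs combine a Hölder estimate for the projection scheme with a bound on the number of visits to the boundary.

## 1. Introduction

Let $D\subset\mathbb R^d$ be open, and let $Z$ be a symmetric $\alpha$-stable Lévy process, $0<\alpha<2$, whose Lévy measure $\nu$ is not carried by a hyperplane. We are concerned with the normally reflecting stochastic differential equation (SDE)
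$$X_t=x+\int_0^tf(X_{s-})\,dZ_s+K_t,\qquad t\ge0.\tag{1.1}$$
Here $x\in\bar D$, the function $f:\mathbb R^d\to\mathbb R^d\otimes\mathbb R^d$ is continuous, and $f(z)$ is invertible for $z\in\bar D$. Precise definitions are given in Sections 2 and 3. For convex $D$, with projection $\Pi$ onto $\bar D$, the penalization method replaces (1.1) by
$$\widetilde X^n_t=x+\int_0^tf(\widetilde X^n_{s-})\,dZ_s-n\int_0^t\big(\widetilde X^n_s-\Pi(\widetilde X^n_s)\big)\,ds.\tag{1.2}$$

Penalization for equations with jumps goes back to Menaldi and Robin [14]. Łaukajtys and Słomiński [13] treated arbitrary convex domains, arbitrary driving semimartingales and continuous $f$ of linear growth. They proved that every limit point of $\{\widetilde X^n\}$ in the $S$-topology of Jakubowski [10] solves (1.1). To obtain convergence they had to assume uniqueness for (1.1). The criterion they give for it is an Osgood condition, only slightly weaker than the Lipschitz condition.

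For nondegenerate diffusions in smooth domains, uniqueness in law with continuous coefficients is the theorem of Stroock and Varadhan [18]. See Anulova [1] for jump-diffusions in a half-space, and Słomiński [17] for penalization of diffusions with irregular coefficients. For stable noise *without* reflection the corresponding theorem is also known (Komatsu [11], Bass and Chen [5], Chen and Zhang [7]), while pathwise uniqueness may fail [4].

For multidimensional pure jump noise *with* reflection, the uniqueness results known to us require $f$ to be Lipschitz or nearly so. In nonconvex domains they also require an exterior sphere condition and a bound on the jumps (Słomiński [16]). The comparison theorems of Barles, Georgelin and Jakobsen [3] for the associated nonlocal Neumann problem likewise rest on Lipschitz-type assumptions.

We prove here a theorem of Stroock–Varadhan type for (1.1). A weak solution exists, and the law of $(X,K,Z)$ is unique, in each of the following cases:

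* $D$ is an arbitrary convex domain and $f$ has linear growth;
* $\nu$ is absolutely continuous and $D$ is a bounded domain satisfying conditions (D1) and (D2) below, for instance a bounded $C^1$ domain.

No modulus of continuity is imposed on $f$ or, in the $C^1$ case, on the normal field. The first case includes singular Lévy measures, such as that of a process with independent coordinates, and there we also obtain convergence of (1.2). We do not treat $\alpha=2$ or general Lipschitz domains.

The proof does not use boundary Schauder or $L^p$ estimates. It compares two exponents. First, the resolvents of the projection scheme are asymptotically Hölder continuous of every order $\theta<\alpha\wedge1$. Second, every solution comes within distance $r$ of the boundary only $O(r^{-\beta})$ times on average, for some $\beta<\alpha\wedge1$. Away from the boundary the law of a solution is determined by the equation without reflection. Each visit changes the resolvent by $O(r^\theta)$, so the total uncertainty is $O(r^{\theta-\beta})$, and this tends to zero for $\theta>\beta$. The gap between the exponents is due to the jumps: for reflecting Brownian motion, $\beta=1$.

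Section 2 contains deterministic estimates for the Skorokhod problem. They adapt arguments of Tanaka [20], Saisho [15] and Costantini [8]. In Section 3 we construct weak solutions and count their visits to the boundary, using the hole-filling device of Widman [21]. In Section 4 we prove the Hölder estimate, by a perturbation argument in the spirit of Caffarelli and Silvestre [6], and then the main results. Facts about stable processes and equations without reflection are collected in the Appendix.

We write $\kappa=\alpha\wedge1$, $\delta(z)=\operatorname{dist}(z,\mathbb R^d\setminus D)$ and $\|y\|_t=\sup_{s\le t}|y_s|$. The Euclidean total variation of $k$ on $[0,t]$ is $|k|_t$, and $B(z,r)$ is an open ball. The constants $c,C>0$ may change from line to line. They never depend on $n$, on the starting point, or on the choice of a solution.

## 2. The deterministic problem

For $x\in\partial D$, let $\mathcal N_x$ be the set of unit vectors $\mathbf n$ such that
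$$\liminf_{z\to x,\ z\in\bar D}\frac{\langle z-x,\mathbf n\rangle}{|z-x|}\ge0 .$$
For convex $D$ these are the usual inward normals. If $z\notin\bar D$ and $z'$ is a point of $\bar D$ nearest to $z$, then $(z'-z)/|z'-z|\in\mathcal N_{z'}$. We fix a Borel choice $\Pi(z)$ of a nearest point. Note that $|\Pi(z)-x|\le2|z-x|$ for all $x\in\bar D$.

Let $x_0\in\bar D$, and let $y$ be càdlàg with $y_0=0$. A pair $(x,k)$ of càdlàg functions solves the *Skorokhod problem* for $(x_0,y)$ if

* $x=x_0+y+k$ takes values in $\bar D$;
* $k$ has locally finite variation, $k_0=0$, and $dk_s=\mathbf n_s\,d|k|_s$, where $x_s\in\partial D$ and $\mathbf n_s\in\mathcal N_{x_s}$ for $|k|$-almost every $s$;
* for each $t>0$, $x_t$ is a point of $\bar D$ nearest to $x_{t-}+\Delta y_t$.

For convex $D$ the last requirement follows from the others. It always gives $|\Delta k_t|\le|\Delta y_t|$.

Until Corollary 4.3, we assume that $D$ is bounded and satisfies two conditions.

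**(D1)** There is a continuous nondecreasing function $m$ with $m(0)=0$ such that
$$\langle z-x,\mathbf n\rangle\ge-m(|z-x|)\,|z-x|,\qquad x\in\partial D,\ \mathbf n\in\mathcal N_x,\ z\in\bar D.$$

**(D2)** There are $c_0,r_0\in(0,1)$ such that for each $z\in\bar D$ one can find a unit vector $e_z$ with
$$B(x+te_z,c_0t)\subset D\qquad\text{whenever } x\in\bar D,\ |x-z|\le r_0,\ 0<t\le r_0 .$$

**Remark 2.1.** (i) Every bounded Lipschitz domain satisfies (D2). Condition (D1) is a uniform version of subsmoothness in the sense of [2]. It holds for convex domains with $m=0$, for bounded $C^1$ domains, and under condition (A) of [15] with $m$ linear.

(ii) If $x\in\partial D$, $|x-z|\le r_0$ and $\mathbf n\in\mathcal N_x$, then $\langle\mathbf n,e_z\rangle\ge c_0$. To see this, test the definition of $\mathcal N_x$ with the points $x+t(e_z-c\mathbf n)$, $c<c_0$.

(iii) $\mathcal N_x$ is nonempty for every $x\in\partial D$. Indeed, (D2) shows that $x-te_x\notin\bar D$ for small $t>0$. These points give normals at $\Pi(x-te_x)$, and by (D1) their limit points as $t\to0$ belong to $\mathcal N_x$.

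**Lemma 2.2.** *There is $\rho_0>0$ such that every solution with $\|y\|_t\le\rho_0$ satisfies*
$$\|x-x_0\|_t+|k|_t\le C\|y\|_t .$$
*The bound $\|x-x_0\|_t\le C\|y\|_t$ holds without restriction on $y$.*

*Proof.* Let $\|y\|_t\le\rho$ with $\rho>0$. Put $\Lambda=5/c_0$ and $R=(\Lambda+3)\rho$. Choose $\rho_0$ so that $R\le r_0$ and $m(R)R\le\rho$ whenever $\rho\le\rho_0$.

Let $T=\inf\{s:|k_s|>\Lambda\rho\}$. Since $|\Delta k|\le2\rho$, we have $|x_s-x_0|\le R$ for $s\le T\wedge t$. For such $s$, Remark 2.1(ii) gives $c_0|k|_s\le\langle k_s,e_{x_0}\rangle\le|k_s|$. Hence, by (D1),
$$|k_s|^2\le2\int_{(0,s]}\langle x_v-x_0-y_v,dk_v\rangle\le2\big(m(R)R+\rho\big)|k|_s\le\frac{4\rho}{c_0}|k_s| .$$
Thus $|k_s|\le4\rho/c_0<\Lambda\rho$, which forces $T\ge t$. The first claim follows. The second follows from the first because $D$ is bounded. $\square$

**Lemma 2.3.** *Let $(x,k)$ and $(x',k')$ be solutions for $(x_0,y)$ and $(x_0',y')$. If $|x_0-x_0'|$, $\|y\|_t$ and $\|y'\|_t$ are at most $\rho\le\rho_0$, then*
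$$\|x-x'\|_t\le|x_0-x_0'|+C\sqrt{\rho\,\|y-y'\|_t}+C\rho\sqrt{m(C\rho)} .$$

*Proof.* By Lemma 2.2, both $\|x-x'\|_t$ and $|k|_t+|k'|_t$ are at most $C\rho$. The function $a=x_0-x_0'+k-k'$ has finite variation and equals $x-x'-(y-y')$. Applying (D1) to $dk$ and to $dk'$, we get for $s\le t$
$$|a_s|^2\le|a_0|^2+2\int_{(0,s]}\langle a_v,dk_v-dk'_v\rangle\le|a_0|^2+C\rho\big(\rho\,m(C\rho)+\|y-y'\|_t\big).$$
Take square roots and use $\|y-y'\|_t\le\sqrt{2\rho\|y-y'\|_t}$. $\square$

**Lemma 2.4.** *Suppose that $(x^n,k^n)$ is a solution for $(x_0,y^n)$ and that $(x^n,y^n,k^n,|k^n|)\to(x,y,k,a)$ jointly in the Skorokhod topology $J_1$. Then $(x,k)$ is a solution for $(x_0,y)$.*

*Proof.* Time changes preserve solutions, so we may assume that the convergence is locally uniform. The first and third requirements pass to the limit, and $dk=v\,da$ with $|v|\le1$.

For $z\in\bar D$ and $s<t$, (D1) gives
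$$\int_{(s,t]}\langle z-x^n,dk^n\rangle\ge-\int_{(s,t]}m(|z-x^n|)\,|z-x^n|\,d|k^n| .$$
The integrands and integrators converge uniformly, and the integrators have bounded variations, so we can pass to the limit. Letting $z$ run over a countable dense set, we find that for $a$-almost every $s$
$$\langle z-x_s,v_s\rangle\ge-m(|z-x_s|)\,|z-x_s|\qquad\text{for all }z\in\bar D.$$
Where $v_s\ne0$, this implies $x_s\in\partial D$ and $v_s/|v_s|\in\mathcal N_{x_s}$. $\square$

## 3. Estimates for stochastic processes

A *weak solution* of (1.1) is a triple $(X,K,Z)$ of adapted processes on a filtered probability space satisfying the usual conditions, with two properties. First, $Z$ is an $(\mathcal F_t)$-Lévy process with the prescribed law. Second, $(X,K)$ almost surely solves the Skorokhod problem for $(x,Y)$, where $Y=\int_0^\cdot f(X_{s-})\,dZ_s$.

**Remark 3.1.** Let $\tau$ be a finite stopping time. Conditionally on $\mathcal F_\tau$, the triple $(X_{\tau+\cdot},K_{\tau+\cdot}-K_\tau,Z_{\tau+\cdot}-Z_\tau)$ is a weak solution starting from $X_\tau$. This is the usual conditioning property (cf. [19], Section 6.1). It lets us apply estimates for solutions after a stopping time.

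The *projection scheme* is the step process defined by $X^n_0=x$ and
$$X^n_{(j+1)/n}=\Pi\Big(X^n_{j/n}+f(X^n_{j/n})\big(Z_{(j+1)/n}-Z_{j/n}\big)\Big).\tag{3.1}$$
Put $Z^n_t=Z_{\lfloor nt\rfloor/n}$, $Y^n_t=\int_0^{\lfloor nt\rfloor/n}f(X^n_{s-})\,dZ_s$ and $K^n=X^n-x-Y^n$. Then $(X^n,K^n)$ solves the Skorokhod problem for $(x,Y^n)$.

To treat both cases together, we let the index $n=\infty$ stand for an arbitrary weak solution, and then every time counts as a grid point. A number $r>0$ is *admissible* if $r^\alpha$ is a grid point. Limits as $r\to0$, including the symbol $o(1)$, are taken over admissible $r$. They are uniform in $n$, in the starting points and in the solution.

**Lemma 3.2.** *Let $r$ be admissible, $t=r^\alpha$ and $0<\theta<\alpha$.*

*(i) $P\big(\|Y^n\|_t+\|X^n-x\|_t+\|Z\|_t>ar\big)\le Ca^{-\alpha}$ for all $a>0$.*

*(ii) $E\|Y^n-f(x)Z^n\|_t^\theta=o(1)\,r^\theta$.*

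*(iii) If $X^n$ and $X'^n$ are projection schemes driven by the same $Z$ and starting from $x$ and $x'$, where $|x-x'|\le r$, then*
$$E\big[(|X^n_t-X'^n_t|-|x-x'|)^+\big]^\theta=o(1)\,r^\theta .$$

*(iv) Put $c_1=c_0/8$. There is $p>0$ such that, for all small $r$, the following event has probability at least $p$: $\|Y^n\|_t<r$, and $\delta(X^n_s)\ge c_1r$ at all grid points $s\in[t/2,t]$.*

*Proof.* Part (i) follows from Lemma A.1(i) and Lemma 2.2. It also makes the $\theta$-th powers in (ii) and (iii), divided by $r^\theta$, uniformly integrable. So in those parts it suffices to prove convergence in probability.

Let $\omega$ be the modulus of continuity of $f$ on $\bar D$. Stop $X^n$ when it leaves $B(x,ar)$ and apply Lemma A.1(i). This gives
$$P\big(\|Y^n-f(x)Z^n\|_t>br\big)\le Ca^{-\alpha}+C\big(\omega(ar)/b\big)^\alpha,\qquad a,b>0.$$
Letting $r\to0$ and then $a\to\infty$ proves (ii).

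By (ii) and the continuity of $f$, the inputs of the two schemes in (iii) satisfy $\|Y^n-Y'^n\|_t/r\to0$ in probability. Outside an event of probability $Ca^{-\alpha}$, Lemma 2.3 applies with $\rho=ar$. This proves (iii).

For (iv), let $y'_s=(s/t)(r/2)e_x$, discretized like $Z^n$ when $n<\infty$. By (D2), $(x+y',0)$ solves the Skorokhod problem, and $\delta(x+y'_s)\ge c_0r/4$ at grid points $s\in[t/2,t]$.

Fix $b\in(0,1/8]$. By scaling, Lemma A.1(ii) and part (ii), the event $\|Y^n-y'\|_t\le2br$ has probability at least some $p(b)>0$ for all small $r$. On this event $\|Y^n\|_t<r$, and Lemma 2.3 yields
$$\|X^n-x-y'\|_t\le Cr\big(\sqrt b+\sqrt{m(Cr)}\big).$$
The right side is at most $c_0r/8$ once $b$, and then $r$, are small enough. $\square$

**Theorem 3.3.** *The sequence $\{(X^n,K^n,Z^n)\}$ is tight in the topology $J_1$, and each of its limit points is a weak solution of (1.1).*

*Proof.* By Lemma A.1(i), $(Y^n,Z^n)$ satisfies Aldous's criterion ([9], Theorem VI.4.5) in the filtration $(\mathcal F_{\lfloor nt\rfloor/n})$. Lemma 2.2 transfers the condition on increments to $X^n$, $K^n$ and $|K^n|$.

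To bound $|K^n|_q$, divide $[0,q]$ at the successive times when $Y^n$ has moved by more than $\rho_0$. The number of pieces is bounded in probability, and each piece contributes at most $C\rho_0+2\|Y^n\|_q$. Hence $(X^n,Y^n,K^n,|K^n|,Z^n)$ is jointly tight.

Consider a limit point. Independence of the increments of $Z^n$ from the past passes to the limit, so $Z$ is a Lévy process in the joint filtration. The sequence $\{Z^n\}$ consists of discretizations of one semimartingale and therefore satisfies condition (UT). By convergence of stochastic integrals [12], $Y=\int_0^\cdot f(X_{s-})\,dZ_s$. The Skorokhod representation theorem and Lemma 2.4 complete the proof. $\square$

We next count visits to the boundary. Given a weak solution and $r>0$, put $\tau_0=0$ and distinguish two kinds of steps.

* If $\delta(X_{\tau_j})\ge c_1r$, the step is *interior*, and $\tau_{j+1}=\inf\{t>\tau_j:|X_t-X_{\tau_j}|\ge\delta(X_{\tau_j})/2\}$.
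* If $\delta(X_{\tau_j})<c_1r$, it is a *boundary step*, and $\tau_{j+1}=\inf\{t>\tau_j:|Y_t-Y_{\tau_j}|>r\}\wedge(\tau_j+r^\alpha)$.

These times are finite because $Z$ has arbitrarily large jumps. They increase to infinity because $X$ and $Y$ have left limits. For fixed $\lambda>0$, set
$$N(r)=E\sum_{j\ge0}e^{-\lambda\tau_j}\mathbf 1_{\{\delta(X_{\tau_j})<c_1r\}} .$$

**Theorem 3.4.** *There is $\beta\in(0,\kappa)$ such that $N(r)\le Cr^{-\beta}$ for all small $r$ and all weak solutions. Moreover, every weak solution spends zero time on $\partial D$, and $K$ is the sum of its jumps.*

*Proof.* With the conventions $0^0=1$ and $0^{-a}=\infty$ for $a>0$, define
$$I(r)=E\int_0^\infty e^{-\lambda t}\,\delta(X_t)^{\kappa-\alpha}\,\mathbf 1_{\{\delta(X_t)<r\}}\,dt .$$

*Step 1.* We claim that, on a boundary step,
$$E\Big(\int_{\tau_j}^{\tau_{j+1}}\delta(X_t)^{\kappa-\alpha}\mathbf 1_{\{\delta(X_t)<r\}}\,dt\ \Big|\ \mathcal F_{\tau_j}\Big)\le Cr^\kappa.\tag{3.2}$$
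For $\alpha\le1$ this holds because $\tau_{j+1}-\tau_j\le r^\alpha$.

Let $\alpha>1$. Since $\nu$ is symmetric and nondegenerate, compactness gives $c_2>0$ such that
$$\nu\{z:1<|z|<2,\ \langle f(x)z,\mathbf n\rangle<-c_2\}\ge c_2$$
for all $x\in\bar D$ and all unit vectors $\mathbf n$. Suppose $\delta(x)<r$. Choose $\bar x\in\partial D$ with $|x-\bar x|=\delta(x)$, a normal $\mathbf n\in\mathcal N_{\bar x}$, and $a\in(\delta(x),r]$. By scaling, the set
$$A=\{z:|z|<8a/c_2,\ \langle f(x)z,\mathbf n\rangle<-4a\}$$
has $\nu(A)\ge ca^{-\alpha}$.

Let $z\in A$. If some $z'\in\bar D$ were within distance $a$ of $x+f(x)z$, we would have $\langle z'-\bar x,\mathbf n\rangle<-2a$ and $|z'-\bar x|\le Ca$. For small $r$ this contradicts (D1). So $\operatorname{dist}(x+f(x)z,D)\ge a$ on $A$. Letting $a\downarrow\delta(x)$, we obtain
$$\int_{|z|\le8r/c_2}\operatorname{dist}\big(x+f(x)z,D\big)\,\nu(dz)\ge c\,\delta(x)^{1-\alpha}.$$

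Now $|\Delta K_t|=\operatorname{dist}(X_{t-}+f(X_{t-})\Delta Z_t,D)$. By the compensation formula, the left side of (3.2) is therefore at most
$$C\,E\Big(\sum_{\tau_j<t\le\tau_{j+1}}|\Delta K_t|\,\mathbf 1_{\{|\Delta Z_t|\le8r/c_2\}}\ \Big|\ \mathcal F_{\tau_j}\Big).$$
By Lemma 2.2, the variation of $K$ on $(\tau_j,\tau_{j+1})$ is at most $Cr$. The term with $t=\tau_{j+1}$ is at most $Cr$ because of the indicator. This proves (3.2).

During an interior step, $\delta(X_t)\ge c_1r/2$ for $t<\tau_{j+1}$. Summing (3.2) over the boundary steps gives
$$I(c_1r/2)\le Cr^\kappa N(r).\tag{3.3}$$

*Step 2.* By Lemmas 3.2(iv) and 2.2, there is $C_1>1$ with the following property. With conditional probability at least $p$, a boundary step lasts for time $r^\alpha$ and satisfies $c_1r\le\delta(X_t)<C_1r$ throughout its second half. Therefore
$$c\,r^\kappa N(r)\le E\int_0^\infty e^{-\lambda t}\,\delta(X_t)^{\kappa-\alpha}\,\mathbf 1_{\{c_1r\le\delta(X_t)<C_1r\}}\,dt\le\frac{(c_1r)^{\kappa-\alpha}}\lambda .\tag{3.4}$$
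Together with (3.3), this shows that $N(r)$ and $I(r)$ are finite, with bounds independent of the solution.

*Step 3.* Combining (3.3) and (3.4), we get
$$I(c_1r/2)\le C\big(I(C_1r)-I(c_1r/2)\big).$$
Hence $I(c_1r/2)\le\frac C{C+1}I(C_1r)$ for all small $r$. Iteration gives $I(r)\le Cr^\gamma$ for some $\gamma\in(0,\kappa)$. By (3.4), $N(r)\le Cr^{-\kappa}I(C_1r)\le Cr^{-\beta}$ with $\beta=\kappa-\gamma$.

Since $I(r)\to0$, no time is spent on $\partial D$. The continuous part $K^c$ of $K$ varies only during boundary steps, and by at most $Cr$ in each. Thus $E\int_0^\infty e^{-\lambda t}\,d|K^c|_t\le Cr^{1-\beta}\to0$. $\square$

## 4. Uniqueness and penalization methods for reflecting SDEs

Fix $\lambda>0$, $\zeta\in\mathbb R^d$ and a continuous function $g$ on $\bar D$ with $|g|\le1$. For the projection scheme starting from $x$, put
$$u_n(x)=\frac1n\,E\sum_{j\ge0}e^{-\lambda j/n+i\langle\zeta,Z_{j/n}\rangle}\,g(X^n_{j/n}).$$
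The oscillating factor will let us identify the joint law of $X$ and $Z$. The functions $u_n$ are uniformly bounded. Constants may now depend on $\lambda$, $\zeta$ and $\theta$, but not on $g$.

**Theorem 4.1.** *For every $\theta\in(0,\kappa)$ and all large $n$,*
$$|u_n(x)-u_n(x')|\le C\big(|x-x'|\vee n^{-1/\alpha}\big)^\theta,\qquad x,x'\in\bar D .$$

*Proof.* Put $\varepsilon=n^{-1/\alpha}$. For a constant $\eta\in(0,1)$ to be chosen below, let
$$S=\sup_{x,x'\in\bar D}\frac{|u_n(x)-u_n(x')|}{(|x-x'|\vee\eta\varepsilon)^\theta}<\infty .$$
We bound $S$ independently of $n$. Throughout, $|x-x'|\le h$ and $h\ge\eta\varepsilon$. Also, $r\in[h,1]$ is admissible and $t=r^\alpha$. Every interval $[a,2^{1/\alpha}a]$ with $a\ge\varepsilon$ contains an admissible number.

We start with two inequalities. By the Markov property, the boundedness of $u_n$, and $E|Z_t|^\theta=Cr^\theta$,
$$|u_n(x)-Eu_n(X^n_t)|\le Cr^\theta.\tag{4.1}$$

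Next, let $v(x)=Eu_n\big(\Pi(x+f(x)Z_t)\big)$, and let $q_\sigma$ be the density of $\sigma Z_1$. Then
$$v(x)-v(x')=\int\big[u_n(\Pi(x+rz))-u_n(x)\big]\Big[q_{f(x)}(z)-q_{f(x')}\Big(z-\frac{x'-x}r\Big)\Big]dz .$$
The first bracket is at most $Sr^\theta(1+2|z|)^\theta$ in modulus. By Lemma A.1(iii),
$$|v(x)-v(x')|\le Sr^\theta\big(C_2h/r+o(1)\big),\tag{4.2}$$
where $C_2$ does not depend on $\eta$. Now fix $M>1$ with $C_2M^{\theta-1}\le1/8$, and then $\eta$ with $2(\eta M)^\theta\le1/32$.

*Step 1: distances below the scale of the scheme.* Let $h\le\varepsilon/M$, and take $r=\varepsilon$. Then $Eu_n(X^n_t)=v(x)$ exactly. From (4.1), (4.2) and $\varepsilon\le h/\eta$ we get
$$|u_n(x)-u_n(x')|\le C\eta^{-\theta}h^\theta+Sh^\theta\big(C_2M^{\theta-1}+\eta^{-\theta}o(1)\big).$$
Hence, for large $n$,
$$|u_n(x)-u_n(x')|\le(S/4+C)\,h^\theta.\tag{4.3}$$

*Step 2: points far from the boundary.* Let $h\ge\varepsilon/M$, and choose an admissible $r\in[Mh,2^{1/\alpha}Mh]$. Suppose that $\delta(x)\ge(\Lambda+1)r$, so that also $\delta(x')\ge\Lambda r$.

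If $\|Y^n\|_t$ and $|f(x)Z_t|$ are both less than $\Lambda r$, no projection takes place. In that case
$$X^n_t-\Pi(x+f(x)Z_t)=Y^n_t-f(x)Z_t .$$
Use Lemma 3.2(ii) on this event and Lemma 3.2(i) on its complement. We obtain
$$|Eu_n(X^n_t)-v(x)|\le Sr^\theta\big(C\Lambda^{\theta-\alpha}+o(1)\big)+S(\eta\varepsilon)^\theta,$$
and the same bound holds for $x'$. Combining these with (4.1) and (4.2),
$$|u_n(x)-u_n(x')|\le Cr^\theta+Sh^\theta\Big(\frac18+CM^\theta\big(\Lambda^{\theta-\alpha}+o(1)\big)+\frac1{32}\Big).$$
Fix $\Lambda$ so large that $CM^\theta\Lambda^{\theta-\alpha}\le1/32$, and put $\Lambda_1=(\Lambda+1)2^{1/\alpha}M$. Then (4.3) holds for all small $h\ge\varepsilon/M$, provided that $\delta(x)\ge\Lambda_1h$.

*Step 3: arbitrary points.* Let $h\ge\varepsilon/M$. Put $\Lambda_2=2\Lambda_1/c_1$ and choose an admissible $r\in[\Lambda_2h,2^{1/\alpha}\Lambda_2h]$. Run the schemes $X^n$ and $X'^n$ from $x$ and $x'$ with the same $Z$. Define
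$$R=(|X^n_t-X'^n_t|-h)^+,\qquad G=\{\delta(X^n_t)\ge c_1r,\ R\le h\}.$$
By Lemma 3.2(iii) and (iv), for small $h$ we have $ER^\theta\le ph^\theta/8$ and $P(G)\ge p/2$.

On $G$, Step 2 applies to the pair $X^n_t,X'^n_t$ with $2h$ in place of $h$. It gives
$$|u_n(X^n_t)-u_n(X'^n_t)|\le(S/2+C)\,h^\theta .$$
Outside $G$, this difference is at most $S(h^\theta+R^\theta)$, by the definition of $S$. Taking expectations and using (4.1),
$$|u_n(x)-u_n(x')|\le\big((1-p/8)S+C\big)h^\theta.\tag{4.4}$$

By Steps 1 and 3, there is $h_0>0$ such that (4.4) holds for all large $n$ and all $h\in[\eta\varepsilon,h_0]$. For $h>h_0$ it holds because $u_n$ is bounded. Taking $h=|x-x'|\vee\eta\varepsilon$ yields $S\le(1-p/8)S+C$. Since $S$ is finite, $S\le8C/p$. $\square$

We now come to the main result.

**Theorem 4.2.** *Let $D$ be a bounded domain satisfying (D1) and (D2), and let $f$ be continuous and invertible on $\bar D$. Assume that $D$ is convex or that $\nu$ is absolutely continuous. Then the following hold for every $x\in\bar D$.*

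*(i) Equation (1.1) has a weak solution, the law of $(X,K,Z)$ is unique, and $X$ is a strong Markov process.*

*(ii) The projection scheme $(X^n,K^n,Z^n)$ converges in law to $(X,K,Z)$ in the topology $J_1$.*

*(iii) For every $\lambda>0$ and every bounded Borel function $g$, the map $x\mapsto E_x\int_0^\infty e^{-\lambda t}g(X_t)\,dt$ is Hölder continuous on $\bar D$ of every order $\theta<\alpha\wedge1$.*

*Proof.* Existence was proved in Theorem 3.3. Fix $\lambda,\zeta,g$ as above. Take $\beta$ from Theorem 3.4 and choose $\theta\in(\beta,\kappa)$. By Theorem 4.1 and the Arzelà–Ascoli argument, a subsequence of $\{u_n\}$ converges uniformly to a function $u$ that is Hölder continuous of order $\theta$.

For any weak solution, define the bounded process
$$U_t=\int_0^te^{-\lambda s+i\langle\zeta,Z_s\rangle}g(X_s)\,ds+e^{-\lambda t+i\langle\zeta,Z_t\rangle}u(X_t).$$
We shall prove that $EU_\infty=u(x)$ for every weak solution starting from $x$.

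*Step 1: for each $x$, there is a weak solution for which $U$ is a martingale.* By the Markov property of the scheme,
$$\frac1n\sum_{j<l}e^{-\lambda j/n+i\langle\zeta,Z_{j/n}\rangle}g(X^n_{j/n})+e^{-\lambda l/n+i\langle\zeta,Z_{l/n}\rangle}u_n(X^n_{l/n}),\qquad l\ge0,$$
is a uniformly bounded martingale. By Theorem 3.3, the scheme converges to a weak solution along a further subsequence. Since $u_n\to u$ uniformly and $u$ is continuous, the martingale property passes to the limit.

*Step 2: exit from a ball.* Let $x\in D$ and $B=B(x,\delta(x)/2)$. For an arbitrary weak solution from $x$, let $T$ be the exit time from $B$. We claim that
$$EU_T=u(x).\tag{4.5}$$

Before time $T$ we have $K=0$. So, up to and including time $T$, the process $V=x+Y$ solves the equation without reflection whose coefficient is $f\circ\Pi_{\bar B}$, where $\Pi_{\bar B}$ is the projection onto $\bar B$. Moreover, $T$ is the exit time of $V$ from $B$.

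This coefficient is bounded, is uniformly continuous, and has a bounded inverse. By Theorem A.2 and the remark following it, the law of $V_{\cdot\wedge T}$ is uniquely determined. So is its joint law with
$$Z_{\cdot\wedge T}=\int_0^{\cdot\wedge T}f(V_{s-})^{-1}\,dV_s .$$

Finally, $X_T=\Pi(V_T)$ almost surely. For convex $D$ this is clear. In general, the points with more than one nearest point in $\bar D$ form a Lebesgue null set, since the distance function is not differentiable there. If $\nu$ is absolutely continuous, the compensation formula shows that no jump of $V$ lands in this set.

Thus the law of $U_T$ is the same for all weak solutions from $x$. For the solution from Step 1, (4.5) holds by optional stopping. Hence it holds for all of them.

*Step 3: summation.* Take any weak solution from $x\in\bar D$, and let $\tau_j$ be the times of Section 3, for a small $r$. On an interior step, Remark 3.1 and (4.5) give
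$$E(U_{\tau_{j+1}}-U_{\tau_j}\mid\mathcal F_{\tau_j})=0 .$$
A boundary step lasts for time at most $r^\alpha$. By the Hölder continuity of $u$ and Lemma 3.2(i), on such a step
$$E\big(|U_{\tau_{j+1}}-U_{\tau_j}|\ \big|\ \mathcal F_{\tau_j}\big)\le Ce^{-\lambda\tau_j}r^\theta .$$
We sum over $j$, using the boundedness of $U$ and Theorem 3.4:
$$|EU_\infty-u(x)|\le Cr^\theta N(r)\le Cr^{\theta-\beta}.$$
Letting $r\to0$, we conclude that every weak solution from $x$ satisfies
$$E\int_0^\infty e^{-\lambda t+i\langle\zeta,Z_t\rangle}g(X_t)\,dt=u(x).\tag{4.6}$$

*Step 4: conclusion.* In (4.6), $\lambda$, $\zeta$ and $g$ are arbitrary. By uniqueness of Laplace transforms and right continuity, the law $Q_t(x,\cdot)$ of $(X_t,Z_t)$ is the same for all weak solutions from $x$.

Solutions have no fixed times of discontinuity, so by Theorem 3.3 this law is the limit of the laws of $(X^n_t,Z^n_t)$. In particular, it is Borel in $x$. By Remark 3.1, for every finite stopping time $\tau$ the conditional law of $(X_{\tau+t},Z_{\tau+t}-Z_\tau)$ given $\mathcal F_\tau$ is $Q_t(X_\tau,\cdot)$. This determines the finite-dimensional distributions of $(X,Z)$ and gives the strong Markov property. Equation (1.1) then determines $K$, which proves (i).

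Part (ii) follows from (i) and Theorem 3.3. For continuous $g$, part (iii) follows from (4.6) with $\zeta=0$ and Theorem 4.1. The Hölder constant is uniform over $|g|\le1$, so the estimate extends to Borel $g$. $\square$

For convex domains we can drop boundedness and return to penalization. Besides (1.2), we consider its explicit version from [13]. Let $0=t_{n,0}<t_{n,1}<\cdots\to\infty$ be partitions whose mesh tends to zero. Put $\widetilde X^n_0=x$, and for $t\in[t_{n,j},t_{n,j+1})$ let
$$\begin{aligned}\widetilde X^n_t&=\Pi(\widetilde X^n_{t_{n,j}})+e^{-n(t-t_{n,j})}\big(\widetilde X^n_{t_{n,j}}-\Pi(\widetilde X^n_{t_{n,j}})\big),\\ \widetilde X^n_{t_{n,j+1}}&=\widetilde X^n_{t_{n,j+1}-}+f(\widetilde X^n_{t_{n,j+1}-})\,(Z_{t_{n,j+1}}-Z_{t_{n,j}}).\end{aligned}\tag{4.7}$$
This is (1.2) with $Z$ replaced by its discretization.

**Corollary 4.3.** *Let $D$ be any nonempty convex open set. Let $f$ be continuous on $\mathbb R^d$, of linear growth, and invertible on $\bar D$. Then the following hold for every $x\in\bar D$.*

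*(i) Equation (1.1) has a weak solution, and the law of $(X,K,Z)$ is unique.*

*(ii) Let $\widetilde X^n$ be any weak solutions of (1.2), or the processes (4.7). Then all finite-dimensional distributions of $\widetilde X^n$ converge to those of $X$, and $\widetilde X^n\to X$ weakly in the $S$-topology.*

*Proof.* We first prove uniqueness. For $R>|x|+1$, the set $D_R=D\cap B(0,R)$ is bounded and convex, so Theorem 4.2 applies to it. Given a weak solution in $D$, let $T_R=\inf\{t:|X_t|>R-1\}$. On $[0,T_R)$ it also solves (1.1) in $D_R$.

At time $T_R$, replace its position by the projection of $X_{T_R-}+f(X_{T_R-})\Delta Z_{T_R}$ onto $\bar D_R$. Then continue, on an extension of the probability space, with the solution in $D_R$ starting from that point. The result is a weak solution in $D_R$, whose law depends only on $x$ and $R$.

Thus the law of $(X,K,Z)$ on $[0,q]$ is within total variation distance $P(T_R\le q)$ of a law that does not depend on the chosen solution. Since $P(T_R\le q)\to0$ as $R\to\infty$, uniqueness follows.

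Now let $Z^n$ denote the process driving $\widetilde X^n$. We use Theorem 4.3(i) of [13] and its proof, which give the following. The sequence $\{\widetilde X^n\}$ is $S$-tight. Moreover, every subsequence has a further subsequence along which
$$(\widetilde X^n_{t_1},\dots,\widetilde X^n_{t_l},Z^n)\longrightarrow(X_{t_1},\dots,X_{t_l},Z)\quad\text{in law}$$
for all $t_1,\dots,t_l$, where $X$ satisfies (1.1).

The definition of a weak solution in [13] does not require $Z$ to be a Lévy process in the filtration of $(X,Z)$. In our setting it is one: the increments of $Z^n$ are independent of the past of $(\widetilde X^n,Z^n)$, and this passes to the limit. So every limit is a weak solution in our sense.

Applied to (4.7), this proves existence. Uniqueness then gives convergence of the finite-dimensional distributions along the whole sequence. Together with $S$-tightness, this implies weak convergence in the $S$-topology ([10]; [13], Corollary A.5). $\square$

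## Appendix: Stable processes and equations without reflection

The facts in the following lemma are standard. We include short proofs because $\nu$ may be singular.

**Lemma A.1.** *Let $\Sigma$ be a compact set of invertible matrices.*

*(i) If $\sigma$ is a predictable matrix-valued process with norm at most $L$, then*
$$P\Big(\Big\|\int_0^\cdot\sigma_s\,dZ_s\Big\|_t>a\Big)\le Ct(L/a)^\alpha .$$

*(ii) For every $b>0$,*
$$\inf_{\sigma\in\Sigma,\ |v|\le1}P\Big(\sup_{s\le1}|\sigma Z_s-sv|<b\Big)>0 .$$

*(iii) For $\sigma\in\Sigma$, the variable $\sigma Z_1$ has a density $q_\sigma$. If $0<\theta<\alpha$, $|a|\le1$ and $\sigma,\sigma'\in\Sigma$, then*
$$\int(1+|z|)^\theta\,|q_\sigma(z)-q_{\sigma'}(z-a)|\,dz\le C|a|+w(\|\sigma-\sigma'\|),$$
*where $w(s)\to0$ as $s\to0$.*

*Proof.* (i) A jump of $Z$ larger than $a/L$ occurs by time $t$ with probability at most $Ct(L/a)^\alpha$. By symmetry, the integral against the remaining jumps is a martingale. Its variance is at most $CL^2t(a/L)^{2-\alpha}$. Apply Doob's inequality.

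(ii) By compactness, it suffices to treat $\sigma=I$ with $v\in\mathbb R^d$ and $b>0$ fixed. Choose $a$ with $2ad<b/3$, so small that the part of $Z$ with jumps at most $a$ stays below $b/3$ on $[0,1]$ with probability at least $1/2$.

By symmetry and nondegeneracy, $v=\sum_{i\le d}l_iz_i$ with $l_i\ge0$, $z_i\in\operatorname{supp}\nu$ and $|z_i|=2a$. The step function $\sum_i\lfloor sl_i\rfloor z_i$ stays within $2ad$ of $sv$. The remaining part of $Z$ is an independent compound Poisson process. With positive probability its jumps are so close to those of the step function, in time and in size, that it stays within $2b/3$ of $sv$.

(iii) Split $Z_1$ into the independent parts with jumps at most $1$ and larger than $1$. The characteristic exponent of the first part is smooth, has derivatives of polynomial growth, and is at least $c|\zeta|^\alpha-C$. So the first part has a Schwartz density. The second part has a finite moment of order $\theta$. Hence
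$$\int(1+|z|)^\theta\big(q_I+|\nabla q_I|\big)\,dz<\infty,$$
which gives the term $C|a|$. The term $w$ comes from the continuity of linear changes of variables in this weighted $L^1$ space. $\square$

**Theorem A.2.** *Let $Z$ be a nondegenerate symmetric $\alpha$-stable process, $0<\alpha<2$. Let $\sigma:\mathbb R^d\to\mathbb R^d\otimes\mathbb R^d$ be bounded and uniformly continuous, with bounded inverse. Then for every $x$ the equation $V_t=x+\int_0^t\sigma(V_{s-})\,dZ_s$ has a weak solution, which is unique in law.*

This is proved in [7]. For rotationally invariant $Z$ see already [11], and for $Z$ with independent coordinates see [5]. A solution given up to a stopping time can be continued to a global one on an extension of the probability space (cf. [19], Section 6.1). Therefore the law of a solution stopped on leaving a ball is also unique. This consequence is the only use we make of Theorem A.2.
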